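\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\av}[1]{\bigl\langle #1\bigr\rangle}

\begin{document}
\title[The quadratic Tang--Zhang inequality]
{A short proof of the quadratic Tang--Zhang inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the closed unit disk contains every zero of a polynomial $p$ of degree $n\ge2$. Teng Zhang showed, with computer assistance, that the critical points $\zeta_j$ of $p$ satisfy
$$
\sum_{j=1}^{n-1}\frac1{|a-\zeta_j|^2}\ge n-1
$$
whenever $p(a)=0$, and that the only extremal polynomials are the multiples of $z^n-\omega$ with $|\omega|=1$. This contains Sendov's conjecture. We give a short, self-contained proof of the inequality and of its equality case. It uses no machine computation, no numerical estimates and no division into small and large degrees. The main step is one application of the Schwarz lemma.
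\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The following problem on the critical points of polynomials dates from 1958.

\begin{conj}[Sendov]\label{conj:Sendov}
If the closed unit disk contains every zero of a polynomial $p$ of degree $n\ge2$, then each zero of $p$ is at distance at most $1$ from some zero of $p'$.
\end{conj}

Rubinstein \cite{Rub68} treated zeros on the unit circle, Brown and Xiang \cite{BX99} the degrees $n\le8$, and Tao \cite{Tao22} all large degrees. The general case was settled in 2026 by Mazur \cite{Maz26}, whose computer-assisted argument was then reorganized by Tao \cite{Tao26}.

Tang and Zhang \cite[Conjecture~1.10]{TZ25} had conjectured more: the mean of the numbers $|a-\zeta|^{-\lambda}$, taken over the critical points $\zeta$, should be at least $1$ for each zero $a$ and each $\lambda\ge1$. The case $\lambda=2$ is the following theorem of Zhang \cite[Theorem~1.3]{Zha26a}. Our purpose is to give it a short proof.

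\begin{thm}[Zhang]\label{thm:main}
Suppose that the closed unit disk contains every zero of a polynomial $p$ of degree $n\ge2$. List the zeros of $p'$, with multiplicity, as $\zeta_1,\ldots,\zeta_{n-1}$. If $p(a)=0$, then
\begin{equation}\label{eq:main}
 \sum_{j=1}^{n-1}\frac1{|a-\zeta_j|^2}\ge n-1,
\end{equation}
with the convention $1/0=+\infty$. The two sides are equal exactly when $p$ is a nonzero constant multiple of $z^n-\omega$ for some $\omega$ with $|\omega|=1$.
\end{thm}

The theorem covers the larger exponents, as well as the sharp form of Conjecture~\ref{conj:Sendov} proposed by Phelps and Rodriguez \cite{PR72}.

\begin{cor}\label{cor:powers}
In Theorem~\ref{thm:main}, suppose that $p$ is not a constant multiple of any $z^n-\omega$ with $|\omega|=1$. Then $\sum_j|a-\zeta_j|^{-\lambda}>n-1$ for all $\lambda\ge2$, and $\min_j|a-\zeta_j|<1$.
\end{cor}

The proof in \cite{Zha26a} separates the ranges $n\le5$, $6\le n\le10^6$ and $n>10^6$, and the middle range rests on a certificate with $6593$ records. Theorem~\ref{thm:main} has since been approached in other ways. Zhang's proof of Schmeisser's conjecture \cite{Zha26b} contains \eqref{eq:main} and uses interval certificates for $4\le n\le6000$. An \cite{An26} proves a stronger variance inequality, with machine verification for $7\le n\le40$. He also reports that Zhang has settled the case $\lambda=1$ with the aid of interval arithmetic. Tomov has given a proof of \eqref{eq:main} based on a reciprocal matrix, pairwise cancellation and integration through the conjugate reciprocal mean; we know this work only from the descriptions in \cite{An26,BM26}. For Conjecture~\ref{conj:Sendov} itself, Borrego-Morell \cite{BM26} gives a computer-free proof and describes an earlier one by Zhang. The argument of \cite{BM26} uses the individual bounds $|a-\zeta_j|\ge1$, which are not available in Theorem~\ref{thm:main}.

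\medskip
\noindent\textbf{Sketch of the proof.}
By scaling, it is enough to study the case in which the numbers $q_j=1/(a-\zeta_j)$ have mean square $1$. The difficulty is to exclude $|a|<1$. Let $\mu$ be the mean of the $q_j$, and put
\[
 u=|\mu|^2,\qquad v=1-u,\qquad b=a-\bar\mu,\qquad g(z)=\frac{p(z)}{z-a}.
\]
We estimate the single number $N=n|g(b)/g(a)|$ from both sides. Evaluating $p'$ at $1/\bar a$ shows that $(n-4)u>4\sqrt v$. That evaluation, combined with the reflection of $b$ in the unit circle, also gives the first of the inequalities
\[
 \frac2N>1+u+\frac{4v}{(n-4)u},
 \qquad
 2uN\ge1+u-\frac{4v}{(n-2)u}.
\]
The Schwarz lemma gives the second. Multiplying them yields a contradiction.

\medskip
\noindent\textbf{Relation to earlier arguments.}
The coordinates $q_j$, the integral formula for $g$ and the use of the point $1/\bar a$ come from Mazur and Tao \cite{Maz26,Tao26}. The deformation of a product about the mean of its factors comes from \cite[Section~5]{Zha26a}. The closest work is \cite[Section~3]{Zha26b}. It compares $g$ with its reflection at the same point $b$, and it contains the convexity argument in Proposition~\ref{prop:upper}. Tomov's integration path appears to use this point too. Cauchy estimates for individual coefficients of centered products are well known; see \cite{Roo01,HNW26,Zha26b}. For $|a|=1$ we repeat the argument of Meir and Sharma \cite{MS69}.

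The simplification comes from three steps. First, Lemma~\ref{lem:polar} replaces the polar integral inequality by a pointwise one, which disposes of the low degrees along the way. Second, Lemma~\ref{lem:schwarz} bounds the whole centered product at once. Third, the arithmetic--geometric mean inequality reduces the remaining integrals to beta integrals, so that both bounds for $N$ are rational in $n$ and $u$. Everything we take from the papers above is proved here.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:notation} fixes the normalization, and Section~\ref{sec:identities} collects the identities we need. Section~\ref{sec:polar} treats the point $1/\bar a$. The two bounds for $N$ are proved in Section~\ref{sec:centroid}, and Section~\ref{sec:completion} finishes the proof.

\section{Reduction and notation}\label{sec:notation}

At a multiple zero the sum in \eqref{eq:main} is infinite, so we take $a$ to be simple. We also take $p$ to be monic, and write
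\[
 m=n-1,\qquad p(z)=(z-a)g(z),\qquad g(z)=\prod_j(z-z_j),
 \qquad q_j=\frac1{a-\zeta_j}.
\]
The index $j$ always runs from $1$ to $m$, and $\av{X_j}$ denotes the mean $\frac1m\sum_jX_j$. In Section~\ref{sec:completion}, a dilation will reduce Theorem~\ref{thm:main} to the following statement.

\begin{prop}[Rigidity]\label{prop:rigid}
If $\av{|q_j|^2}=1$, then $|a|=1$ and $p(z)=z^n-a^n$.
\end{prop}

Until this proposition is proved, we assume that
\begin{equation}\label{eq:normal}
 \av{|q_j|^2}=1.
\end{equation}

\noindent\textbf{Notation.}
\begin{itemize}
\item $\mu:=\av{q_j}$, $u:=|\mu|^2$ and $v:=1-u$. Both $u$ and $v$ lie in $[0,1]$, by \eqref{eq:normal}.
\item $b:=a-\bar\mu=\av{|q_j|^2\zeta_j}$, a weighted centroid of the critical points.
\item $\delta:=1-|a|^2$ and $\rho:=u-|b|^2=2\Ree(a\mu)-|a|^2$.
\item $N:=n|g(b)/g(a)|$.
\end{itemize}

\section{Identities and preliminary estimates}\label{sec:identities}

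We use three elementary facts. The first is the arithmetic--geometric mean inequality, in the form
\begin{equation}\label{eq:amgm}
 \prod_j|X_j|\le\av{|X_j|^2}^{m/2}.
\end{equation}
The second is the identity
\begin{equation}\label{eq:disk}
 |1-\bar zw|^2=|z-w|^2+(1-|z|^2)(1-|w|^2),
\end{equation}
which gives $|z-w|\le|1-\bar zw|$ for $|z|,|w|\le1$. The third is that, for $|w|\le1$ and $w\ne1$,
\begin{equation}\label{eq:realpart}
 \Ree\frac1{1-w}=\frac12+\frac{1-|w|^2}{2|1-w|^2}\ge\frac1{1+|w|}.
\end{equation}

\begin{lem}[Communication identities]\label{lem:identities}
For all $z\in\mathbb C$,
\begin{align}
 \frac{g(z)}{g(a)}&=\int_0^1\prod_j\bigl(1+t(z-a)q_j\bigr)\dd t,
 \label{eq:direct}\\
 \frac{\prod_j(1-\bar zz_j)}{g(a)}
 &=\int_0^1\prod_j\bigl(\bar z+t(1-a\bar z)q_j\bigr)\dd t.
 \label{eq:reflected}
\end{align}
If $|a|<1$, then also
\begin{equation}\label{eq:polarid}
 \prod_j(\bar a+\delta q_j)
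 =\Bigl(1+\sum_j\frac{\delta}{1-\bar az_j}\Bigr)
 \prod_j\frac{1-\bar az_j}{a-z_j}.
\end{equation}
\end{lem}

\begin{proof}
We have $p'(a)=g(a)=n\prod_j(a-\zeta_j)$ and
\begin{equation}\label{eq:factors}
 1+(z-a)q_j=(z-\zeta_j)q_j,\qquad
 \bar z+(1-a\bar z)q_j=(1-\bar z\zeta_j)q_j.
\end{equation}
Hence $p'(z)=g(a)\prod_j(1+(z-a)q_j)$, and \eqref{eq:direct} is the formula $g(z)=\int_0^1p'(a+t(z-a))\dd t$. To get \eqref{eq:reflected}, evaluate \eqref{eq:direct} at $1/\bar z$ and multiply by $\bar z^m$. To get \eqref{eq:polarid}, evaluate
\[
 p'(z)=\Bigl(1+\sum_j\frac{z-a}{z-z_j}\Bigr)g(z)
\]
at $1/\bar a$ and multiply by $\bar a^m/g(a)$. The excluded cases, $z=0$ in \eqref{eq:reflected} and $a=0$ in \eqref{eq:polarid}, both say that $g(a)\prod_jq_j=n$.
\end{proof}

\begin{lem}[Second moments]\label{lem:moments}
For all $z\in\mathbb C$,
\begin{equation}\label{eq:moment}
 \av{|\bar z+(1-a\bar z)q_j|^2}=v+|z-b|^2+(1-|z|^2)\rho.
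\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:factors} and \eqref{eq:normal},
\[
 \av{|z-\zeta_j|^2|q_j|^2}=1+2\Ree\bigl((z-a)\mu\bigr)+|z-a|^2=v+|z-b|^2.
\]
The case $z=0$ shows that $\av{(1-|\zeta_j|^2)|q_j|^2}=\rho$. Now take $w=\zeta_j$ in \eqref{eq:disk}, multiply by $|q_j|^2$, and average.
\end{proof}

\section{The polar channel}\label{sec:polar}

Throughout this section and the next we assume that $|a|<1$. Then $m\ge2$, since for $m=1$ we would have $|a-\zeta_1|=|a-z_1|/2<1$, contrary to \eqref{eq:normal}.

\begin{lem}[Pointwise polar inequality]\label{lem:polar}
We have $\rho>0$, so that $|b|^2<u\le1$. Moreover, the number $y:=(m-3)u/4$ satisfies
\begin{equation}\label{eq:polar}
 y>\sqrt v
 \qquad\text{and}\qquad
 \delta(1-|b|^2)>\frac vy.
\end{equation}
\end{lem}

\begin{proof}
Put $\varepsilon=1-|a|$. By \eqref{eq:disk} and \eqref{eq:realpart}, the right side of \eqref{eq:polarid} has modulus at least $1+m\delta/(1+|a|)=1+m\varepsilon$. By \eqref{eq:amgm}, and \eqref{eq:moment} at $z=a$, the left side has modulus at most $(1+\delta\rho)^{m/2}$. Therefore
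\begin{align*}
 \delta\rho\ge(1+m\varepsilon)^{2/m}-1
 &=\int_0^\varepsilon\frac{2\dd t}{(1+mt)^{(m-2)/m}}\\
 &\ge\int_0^\varepsilon\frac{2\dd t}{1+(m-2)t}
 \ge\frac{2\varepsilon}{1+(m-2)\varepsilon/2},
\end{align*}
where we used Bernoulli's inequality and then Jensen's. So $\rho>0$. Since $\delta=\varepsilon(2-\varepsilon)<2\varepsilon$, it follows that
\[
 \frac1\rho\le1-\frac\varepsilon2+\frac{(m-2)\delta}4<1+\frac{(m-3)\delta}4.
\]
As $\rho\le1$, this forces $m>3$, and so $y>0$. Multiplying by $\rho$ and using $\rho=u-|b|^2\le u(1-|b|^2)$, we obtain
\begin{equation}\label{eq:gap}
 1-\rho<y\delta(1-|b|^2)\le y\delta.
\end{equation}
Since $1-\rho\ge v$, the second inequality in \eqref{eq:polar} follows. For the first, apply the Cauchy--Schwarz inequality:
\[
 2\Ree(a\mu)+\delta\sqrt v\le2|a|\sqrt u+\delta\sqrt v
 \le\sqrt{4|a|^2+\delta^2}=1+|a|^2.
\]
This says that $\delta\sqrt v\le1-\rho$, and \eqref{eq:gap} gives $\sqrt v<y$.
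\end{proof}

\section{The centroid channel}\label{sec:centroid}

\subsection{The upper bound}
Here we use the location of the zeros. We write $x_+=\max\{x,0\}$.

\begin{prop}[Reflection bound]\label{prop:upper}
We have $N\bigl(1+u+\delta(1-|b|^2)\bigr)\le2$.
\end{prop}

\begin{proof}
Put $c=|1-a\bar b|^2$, which equals $u+\delta(1-|b|^2)$ by \eqref{eq:disk}. Since $|b|<1$, we have $|g(b)|\le\prod_j|1-\bar bz_j|$. Hence \eqref{eq:reflected} and \eqref{eq:amgm} give
\[
 N\le n\int_0^1H(t)^{m/2}\dd t,
 \qquad H(t):=\av{|\bar b+t(1-a\bar b)q_j|^2}.
\]
The quadratic $H$ has leading coefficient $c$, and $H(0)=|b|^2$. By \eqref{eq:moment}, $H(1)\le v+\rho=1-|b|^2$. So with $h(t)=(1-t)(1-ct)$ we have, for $0\le t\le1$,
\begin{align*}
 H(t)&\le|b|^2(1-t)+(1-|b|^2)t-ct(1-t)\\
 &=|b|^2h(t)+(1-|b|^2)h(1-t).
\end{align*}
The function $x\mapsto x_+^{m/2}$ is convex and nondecreasing, and the substitution $t\mapsto1-t$ preserves integrals over $[0,1]$. Thus
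\[
 N\le n\int_0^1h(t)_+^{m/2}\dd t
 \le n\int_0^\infty\Bigl(1-\frac{1+c}2\,t\Bigr)_+^m\dd t=\frac2{1+c}.
\]
In the second step we used that, where $h(t)>0$ on $[0,1]$, both factors of $h(t)$ are positive, so $\sqrt{h(t)}$ is at most their mean.
\end{proof}

\subsection{The lower bound}
The idea is to spread the factors in \eqref{eq:direct} about their mean until their mean square equals their mean.

\begin{lem}[Centered product estimate]\label{lem:schwarz}
Let $0<D<1$ and $0\le\theta\le1$. If $w_1,\ldots,w_m\in\mathbb C$ satisfy $\av{w_j}=0$ and $\av{|w_j|^2}=\theta D(1-D)$, then
\[
 \Bigl|\prod_j(D+w_j)-D^m\Bigr|\le\theta\bigl(D^{m/2}+D^m\bigr).
\]
\end{lem}

\begin{proof}
The case $\theta=0$ is trivial, so let $\theta>0$. The polynomial $f(z)=\prod_j(D+zw_j)-D^m$ is divisible by $z^2$, because $\av{w_j}=0$. On the circle $|z|^2=1/\theta$ we have
\[
 \av{|D+zw_j|^2}=D^2+D(1-D)=D,
\]
so $|f(z)/z^2|\le\theta(D^{m/2}+D^m)$ there, by \eqref{eq:amgm}. By the maximum principle the same bound holds at $z=1$.
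\end{proof}

\begin{prop}[Centered bound]\label{prop:lower}
We have
\[
 2uN\ge1+u-\frac{4v}{(m-1)u}.
\]
\end{prop}

\begin{proof}
For $0<t<1$, put $D=1-ut$ and $w_j=t(u-\bar\mu q_j)$. Then
\[
 1+t(b-a)q_j=D+w_j,\qquad \av{w_j}=0,\qquad \av{|w_j|^2}=t^2uv.
\]
Since $D-tv=1-t>0$, Lemma~\ref{lem:schwarz} applies with $\theta=tv/D$. It gives
\[
 \Ree\prod_j(D+w_j)\ge(1-t)D^{m-1}-vtD^{m/2-1}.
\]
By \eqref{eq:direct}, therefore,
\begin{equation}\label{eq:twoterms}
 uN\ge\int_0^1nu(1-t)D^{m-1}\dd t-v\int_0^1nutD^{m/2-1}\dd t.
\end{equation}
An integration by parts shows that the first integral equals
\[
 \frac nm\Bigl(1-\int_0^1D^m\dd t\Bigr)
 \ge\frac nm\Bigl(1-\frac1{nu}\Bigr)=1-\frac v{mu}.
\]
In the second, bound the integrand $X$ by $(1+X^2)/2$ and substitute $x=ut$. That integral is then at most
\[
 \frac12+\frac{n^2}{2u}\int_0^1x^2(1-x)^{m-2}\dd x
 =\frac12+\frac{m+1}{m(m-1)u}.
\]
Inserting both bounds in \eqref{eq:twoterms} gives $uN\ge1-\frac v2-\frac{2v}{(m-1)u}$, which is the assertion.
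\end{proof}

\section{Interior zeros, boundary zeros, and equality}\label{sec:completion}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Suppose that $|a|<1$. Let $y$ be as in Lemma~\ref{lem:polar}, and put $Y=(m-1)u/4=y+u/2$. Propositions~\ref{prop:upper} and~\ref{prop:lower}, together with \eqref{eq:polar}, give
\[
 1+u-\frac vY\le2uN<\frac{4u}{1+u+v/y}.
\]
Clear the denominators, using $(1+u)^2-4u=v^2$ and $Y-y=u/2$. The result is
\begin{equation}\label{eq:final}
 v^2(yY-1)+\frac{uv(1+u)}2<0.
\end{equation}
But $y>\sqrt v\ge v$, so $yY-1=y^2+uy/2-1\ge uv/2-u$. The left side of \eqref{eq:final} is therefore at least
\[
 \frac{uv}2\,(v^2-2v+1)\ge0,
\]
a contradiction.

Hence $|a|=1$. Since
\[
 m\mu=\frac{p''(a)}{p'(a)}=\frac{2g'(a)}{g(a)}=\sum_j\frac2{a-z_j},
\]
we have $a\mu=\av{2/(1-\bar az_j)}$, and \eqref{eq:realpart} gives $\Ree(a\mu)\ge1$. Thus
\[
 \av{|\zeta_jq_j|^2}=\av{|1-aq_j|^2}=2-2\Ree(a\mu)\le0.
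\]
So every $\zeta_j$ vanishes, $p'(z)=nz^{n-1}$, and $p(z)=z^n-a^n$.
\end{proof}

We now drop the assumption \eqref{eq:normal}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the sum in \eqref{eq:main} is at most $n-1$, and take $p$ monic. Then $a$ is a simple zero, and $r=\av{|q_j|^2}^{1/2}$ lies in $(0,1]$. The monic polynomial $r^np(z/r)$ has its zeros in the closed unit disk. At its zero $ra$, the reciprocal coordinates are the numbers $q_j/r$, which have mean square $1$. Proposition~\ref{prop:rigid} gives $|ra|=1$ and $r^np(z/r)=z^n-(ra)^n$. Hence $r=|a|=1$ and $p(z)=z^n-a^n$. This proves \eqref{eq:main}, and shows that equality can occur only for the stated polynomials. For those polynomials $|a|=1$ and every $\zeta_j$ is $0$, so equality does occur.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:powers}]
By Theorem~\ref{thm:main}, the quadratic mean of the numbers $|a-\zeta_j|^{-1}$ exceeds $1$. Their power means of order $\lambda\ge2$, and their maximum, are at least as large.
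\end{proof}

\end{document}
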